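\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Tm}{T_{\mathrm{max}}}
\newcommand{\ub}{\overline{u_0}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\title{A Short Proof of Boundedness and Exponential Stabilization in a Parabolic-Elliptic Keller--Segel Model with Local Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jiang's theorem on the boundedness and exponential stabilization of classical solutions to the Neumann problem for $u_t=\Delta(\gamma(v)u)$, $-\Delta v+v=u$ in higher dimensions. Earlier proofs first bound $v$ by an Alikakos--Moser iteration and then bound $u$ by a separate argument. Here one differential inequality, closed by a Hardy inequality with weight $u/v$, bounds $u$ in $L^p$ for some $p>\frac n2$, and the bound for $v$ follows from it. One application of the linear Schauder estimate and the known Lyapunov functional then complete the proof. The argument needs no iteration, no De Giorgi--Nash theory, no semigroup estimates and no inequality involving $\gamma''$.
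\end{abstract}

\section{Introduction}

Many cells adjust their motion to the concentration of a chemical which they secrete themselves. Among the models of this behavior proposed by Keller and Segel \cite{KS} is the case of local sensing, in which a cell measures the concentration only at its own position. The cell density $u$ then obeys $u_t=\Delta(\gamma(v)u)$, where $v$ is the signal concentration and $\gamma$ is the motility. With a decreasing $\gamma$, this law also underlies the models of bacterial stripe formation in \cite{Fu,Liu}.

This paper concerns the parabolic-elliptic problem
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta(\gamma(v)u), & x\in\Omega,\ t>0,\\
-\Delta v+v=u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\mathbb R^n$, with
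\begin{equation}\label{ini}
u_0\in C^0(\Ob),\qquad u_0\ge0,\qquad u_0\not\equiv0.
\end{equation}
We write $\ub=\frac1{|\Omega|}\io u_0$. The assumptions on the motility, labelled as in \cite{J}, are
\begin{align*}
\mathrm{(A0)}:&\quad \gamma\in C^3[0,\infty),\quad \gamma>0\ \text{ and }\ \gamma'\le0\ \text{ on }(0,\infty),\quad \lim_{s\to\infty}\gamma(s)=0;\\
\mathrm{(A1)}:&\quad \gamma(s)+s\gamma'(s)\ge0\ \text{ for all }s>0;\\
\mathrm{(A3)}:&\quad l_0|\gamma'(s)|^2\le\gamma(s)\gamma''(s)\ \text{ for all }s>0,\ \text{ with some }l_0>\tfrac{n+2}4.
\end{align*}

Since $\gamma$ vanishes at infinity, the diffusion in \eqref{P} is uniformly parabolic only as long as $v$ stays bounded. For $\gamma(s)=s^{-k}$, Ahn and Yoon \cite{AY} proved boundedness by energy estimates when $k<\frac2{n-2}$, and convergence to $(\ub,\ub)$ when also $k\le1$. Fujie and Jiang \cite{FJ1,FJ2} found a way to estimate $v$ before $u$. Building on it, Jiang \cite{J} obtained boundedness and exponential convergence under (A0), (A1) and (A3). His proof combines an Alikakos--Moser iteration for $v$, a family of weighted energies for $u$, a bootstrap to $L^\infty$, H\"older and Schauder estimates, and a chain of decay estimates ending with the heat semigroup.

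Later work enlarged the class of admissible motilities. Jiang and Lauren\c cot \cite{JL1} proved boundedness when $\gamma(s)\sim s^{-k}$ with $k<\frac n{n-2}$. They again bound $v$ by iteration. They then reach $u$ through a H\"older estimate of De Giorgi type, Amann's theory of evolution operators and a bootstrap; this route is summarized in \cite[Section 2]{JL2}. The fully parabolic system is treated along related lines in \cite{FS,JLZ}.

Our aim is to prove the main result of \cite{J} by a much shorter argument.

\begin{theorem}[{\cite[Theorem 1.1]{J}}]\label{T1}
Let $n\ge4$, and let $\gamma$ satisfy $\mathrm{(A0)}$, $\mathrm{(A1)}$ and $\mathrm{(A3)}$. For every $u_0$ as in \eqref{ini}, problem \eqref{P} has a unique global classical solution, and this solution is bounded on $\Ob\times[0,\infty)$. Furthermore, there are $\alpha>0$ and $C>0$, depending on $u_0,\gamma,n$ and $\Omega$, such that
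\begin{equation}\label{decay}
\|u(\cdot,t)-\ub\|_{L^\infty(\Omega)}+\|v(\cdot,t)-\ub\|_{W^{1,\infty}(\Omega)}\le Ce^{-\alpha t}\qquad\text{for all }t\ge1.
\end{equation}
\end{theorem}

The proof uses only the following first-order consequence of these hypotheses (see Lemma \ref{LB}):
\[
\mathrm{(B)}:\quad
\begin{gathered}
0<\gamma\in C^3[0,\infty),\ \text{ and there is }k\in(0,1]\text{ with }k<\tfrac8n\text{ such that}\\
0\le-s\gamma'(s)\le k\gamma(s)\quad\text{for all }s>0.
\end{gathered}
\]
It therefore gives slightly more.

\begin{theorem}\label{T2}
Let $n\ge2$. The conclusions of Theorem \ref{T1} hold if $\gamma$ satisfies $\mathrm{(B)}$. They also hold for $\gamma(s)=s^{-k}$ with $0<k\le1$ and $k<\frac8n$.
\end{theorem}

\begin{remark}
For $n\le7$, condition $\mathrm{(B)}$ with $k=1$ follows from $\mathrm{(A0)}$ and $\mathrm{(A1)}$ alone. The second part of Theorem \ref{T2} contains \cite[Theorem 1.2]{J}, since $\frac4{n-2}\le\frac8n$ for $n\ge4$. For power laws a wider range is already known from \cite{JL1}; our contribution is the proof.
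\end{remark}

Let us describe the idea. Put $z=\gamma(v)u$. The functional $E=\io u^p\gamma(v)^{p-1}$ is chosen so that differentiating the factor $u^p$ tests $u_t=\Delta z$ with $z^{p-1}$. This yields pure dissipation, with no term in $\nabla v$. Differentiating the other factor and using $v_t\ge-z$, we get
\[
\frac1{p-1}E'+\frac4p\io|\nabla z^{p/2}|^2\le k\io\frac uv\,z^p .
\]
Because $v$ is a positive solution of $-\Delta v+v=u$, the Hardy inequality
\[
\io\frac uv\,\phi^2\le\io\big(|\nabla\phi|^2+\phi^2\big)
\]
holds however large $u$ and $v$ are. So the dissipation wins if $p<\frac4k$, and (B) leaves room for such a $p$ above $\frac n2$. No prior bound for $v$ is needed. Next, a time integral of $z$ solves a linear parabolic equation whose data are now H\"older continuous, so the Schauder estimate bounds $u$ in a H\"older space. That bound also turns the exponential decay of the Lyapunov functional into \eqref{decay}.

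Several ingredients come from earlier work. The identity for $v_t$ is due to Fujie and Jiang \cite{FJ1}. The Lyapunov functional is from \cite{AY}, and Lemma \ref{LL} below is the argument of \cite{J}. Weighted energies $\io u^p\gamma(v)^q$ are used in \cite{FJ2,J}, after $v$ has been bounded and with the gradient terms controlled through $\gamma''$. The Hardy inequality is the classical ground state (Picone) inequality, and testing the elliptic equation with $u^p/v$ is familiar from the logarithmic Keller--Segel model \cite{FWY,KuS}. Integrating an equation $u_t=\Delta(au)$ in time is a known device for reaction-diffusion and cross-diffusion systems; see \cite{BDD} and its references. Schauder estimates for an auxiliary function appear in \cite{FS}. What we have not found in the literature is the use of the weight $\gamma^{p-1}$ together with the Hardy inequality, which removes the separate estimate of $v$.

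Section 2 collects the local theory and two textbook linear estimates. Section 3 contains the $L^p$ bound. Boundedness and stabilization are derived from it in Section 4.

\section{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $(f,g)_{H^1}=\io(\nabla f\cdot\nabla g+fg)$. Constants $c,C>0$ may depend on $u_0,\gamma,n$ and $\Omega$, but never on time. We start from the standard local existence theorem, in the form stated in \cite[Theorem 2.1]{JL1}; see also \cite[Lemma 3.1]{AY}.

\begin{theorem}\label{loc}
Let $\gamma\in C^3(0,\infty)$ be positive and non-increasing, and let $u_0$ satisfy \eqref{ini}. There is $\Tm\in(0,\infty]$ such that \eqref{P} has a unique non-negative classical solution with
\[
u,v\in C^0(\Ob\times[0,\Tm))\cap C^{2,1}(\Ob\times(0,\Tm)).
\]
It satisfies $\io u=\io v=\io u_0$ for all $t<\Tm$. If $\Tm<\infty$, then $\limsup_{t\nearrow\Tm}\|u(t)\|_\infty=\infty$.
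\end{theorem}

Let $K=(I-\Delta)^{-1}$ with the Neumann boundary condition, so that $v=Ku$ and
\begin{equation}\label{weak}
(Kf,\zeta)_{H^1}=\io f\zeta\qquad\text{for all }f\in L^2(\Omega),\ \zeta\in H^1(\Omega).
\end{equation}
The operator $K$ preserves integrals and non-negativity, and $v>0$ on $\Ob$ by the strong maximum principle and Hopf's lemma. Moreover, $\|Kf\|_{W^{2,q}}\le C(q)\|f\|_q$ for $1<q<\infty$. Combining this with the Sobolev embedding and with the Gagliardo--Nirenberg inequality $\|g\|_\infty\le C\|g\|_{W^{2,p}}^{1-\theta}\|g\|_1^{\theta}$ \cite{N} gives our first linear estimate.

\begin{lemma}\label{LE}
Let $p>\max\{1,\frac n2\}$ and $\theta=\frac{2p-n}{(n+2)p-n}$, so that $0<\theta<\min\{1,2-\frac np\}$. Then, for all $f\in L^p(\Omega)$,
\[
\|Kf\|_{C^\theta(\Ob)}\le C\|f\|_p,\qquad \|Kf\|_\infty\le C\|f\|_p^{1-\theta}\|Kf\|_1^{\theta}.
\]
\end{lemma}

The second is the Schauder estimate \cite[Chapter IV, Theorem 5.3]{LSU}.

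\begin{lemma}\label{LS}
Let $0<\theta<1$ and $Q=\Ob\times[t_0,t_0+\tau]$, and let $a,f\in C^{\theta,\theta/2}(Q)$ with $a\ge a_0>0$. If $y\in C^{2,1}(Q)$ solves $y_t-a\Delta y=f$, with $\partial_\nu y=0$ on $\partial\Omega$ and $y(t_0)=0$, then
\[
\|y\|_{C^{2+\theta,1+\theta/2}(Q)}\le C\|f\|_{C^{\theta,\theta/2}(Q)}.
\]
Here $C$ depends only on $\Omega,\theta,\tau,a_0$ and an upper bound for $\|a\|_{C^{\theta,\theta/2}(Q)}$.
\end{lemma}

Last, we reduce Theorem \ref{T1} to Theorem \ref{T2}.

\begin{lemma}\label{LB}
If $n\ge4$, then $\mathrm{(A0)}$, $\mathrm{(A1)}$ and $\mathrm{(A3)}$ imply $\mathrm{(B)}$.
\end{lemma}

\begin{proof}
Note that $l_0>1$ and $\gamma(0)>0$. The positive function $h=\gamma^{1-l_0}$ is concave, because
\[
h''=(1-l_0)\gamma^{-l_0-1}\big(\gamma\gamma''-l_0|\gamma'|^2\big)\le0.
\]
Hence $sh'(s)\le h(s)-h(0)\le h(s)$, that is, $-(l_0-1)s\gamma'(s)\le\gamma(s)$. Together with (A1), this gives the inequality in (B) with $k=\min\{1,\frac1{l_0-1}\}$. Finally, $k<\frac4{n-2}\le\frac8n$.
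\end{proof}

\section{Time-independent bound of $u$ in $L^p$}

From now on we assume (B). Thus $\gamma$ is non-increasing and $s\gamma(s)$ is non-decreasing. We fix $p$ with
\[
\max\Big\{2,\frac n2\Big\}<p<\frac4k,
\]
take $\theta$ from Lemma \ref{LE}, and set
\[
z=\gamma(v)u,\qquad E(t)=\io u^p\gamma(v)^{p-1}.
\]
Then $0\le z\le\gamma(0)u$, so $\|z\|_1\le C$. Since $u_t=\Delta z$ and $\partial_\nu z=0$, we have
\begin{equation}\label{key}
v_t=K\Delta z=Kz-z\ge-z .
\end{equation}

\begin{lemma}\label{LD}
For $0<t<\Tm$,
\begin{equation}\label{DI}
\frac1{p-1}E'+\Big(\frac4p-k\Big)\|z^{p/2}\|_{H^1}^2\le\frac4p\|z\|_p^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=z^{p/2}$, which belongs to $C^1(\Ob)$ because $p>2$. Differentiating $E$ gives
\[
\frac1{p-1}E'=\frac p{p-1}\io z^{p-1}\Delta z+\io\frac{\gamma'(v)v_t}{\gamma(v)^2}\,z^p
=-\frac4p\io|\nabla\phi|^2+\io\frac{\gamma'(v)v_t}{\gamma(v)^2}\,\phi^2 .
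\]
By \eqref{key} and (B),
\[
\frac{\gamma'(v)v_t}{\gamma(v)^2}\le\frac{-\gamma'(v)z}{\gamma(v)^2}=\frac{-\gamma'(v)}{\gamma(v)}\,u\le k\,\frac uv .
\]
Taking $f=u$ and $\zeta=\phi^2/v$ in \eqref{weak}, we obtain the Hardy inequality
\[
\io\frac uv\,\phi^2=\io\phi^2+\io\Big(2\nabla\phi\cdot\frac{\phi\nabla v}{v}-\frac{\phi^2|\nabla v|^2}{v^2}\Big)\le\|\phi\|_{H^1}^2 .
\]
Therefore $\frac1{p-1}E'\le-\frac4p\|\nabla\phi\|_2^2+k\|\phi\|_{H^1}^2$, which is \eqref{DI}.
\end{proof}

\begin{proposition}\label{PL}
We have $\|u(t)\|_p\le C$ for all $t\in[0,\Tm)$.
\end{proposition}

\begin{proof}
We first show that $E$ cannot increase while $\|z\|_p$ is large. Let $r=1+\frac1n$. By H\"older's inequality, $\|z\|_p\le\|z\|_1^{1-\sigma}\|z\|_{pr}^{\sigma}$ for some $\sigma\in(0,1)$. The bound on $\|z\|_1$ and the embedding $H^1\hookrightarrow L^{2r}$ then give
\[
\|z\|_p^{p/\sigma}\le C\|z^{p/2}\|_{2r}^2\le C\|z^{p/2}\|_{H^1}^2 .
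\]
Since $\frac4p>k$, \eqref{DI} yields $E'\le C\|z\|_p^p-c\|z\|_p^{p/\sigma}$. Hence there is $R>0$ such that
\begin{equation}\label{sign}
E'(t)\le0\qquad\text{whenever }\|z(t)\|_p\ge R .
\end{equation}

Next we show that $\|z\|_p$ controls $\|u\|_p$. Let $M=\|v(t)\|_\infty$. Then $M\ge\ub$, since $v$ has mean $\ub$. The monotonicity of $\gamma(s)$ and of $s\gamma(s)$ gives
\[
\gamma(v)\ge\gamma(M)\ge\frac{\ub\,\gamma(\ub)}{M}.
\]
On the other hand, $M\le C\|u\|_p^{1-\theta}$ by Lemma \ref{LE} and conservation of mass. Thus $\|u\|_p\le CM\|z\|_p\le C\|u\|_p^{1-\theta}\|z\|_p$, that is,
\begin{equation}\label{uz}
\|u\|_p\le C\|z\|_p^{1/\theta}.
\end{equation}

In particular, $E\le\gamma(0)^{p-1}\|u\|_p^p\le C_1\|z\|_p^{p/\theta}$ for some constant $C_1$. By \eqref{sign}, $E'\le0$ whenever $E\ge C_1R^{p/\theta}$, and so
\[
E(t)\le\max\{E(0),\,C_1R^{p/\theta}\}\qquad\text{for all }t\in[0,\Tm).
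\]
As $\|z\|_p^p\le\gamma(0)E$, the claim follows from \eqref{uz}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Uniform-in-time boundedness}

By Proposition \ref{PL}, both $u$ and $z$ are bounded in $L^p(\Omega)$. Lemma \ref{LE} therefore gives
\begin{equation}\label{Hx}
\|v(t)\|_{C^\theta(\Ob)}+\|Kz(t)\|_{C^\theta(\Ob)}\le C\qquad\text{for }0\le t<\Tm .
\end{equation}
In particular, $v\le v^*$ for some constant $v^*$. Moreover, $\|v_t\|_1\le2\|z\|_1\le C$ by \eqref{key}. Applying Lemma \ref{LE} to $f=u(t)-u(s)$, we get
\begin{equation}\label{Ht}
\|v(t)-v(s)\|_\infty\le C\|v(t)-v(s)\|_1^\theta\le C|t-s|^\theta\qquad\text{for }0\le s,t<\Tm .
\end{equation}

\begin{lemma}\label{LH}
Let $\tau=\frac12\min\{1,\Tm\}$. Then $\|u(t)\|_{C^\theta(\Ob)}\le C$ for $\tau<t<\Tm$.
\end{lemma}

\begin{proof}
Fix $t_0\in(0,\Tm-\tau)$. On $Q=\Ob\times[t_0,t_0+\tau]$, let $a=\gamma(v)$ and
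\[
\psi(t)=v(t_0)-\int_{t_0}^tz(s)\,ds=v(t)-\int_{t_0}^tKz(s)\,ds,
\]
where the two expressions agree by \eqref{key}. By the second expression, \eqref{Hx} and \eqref{Ht}, the functions $\psi$, $a$ and $v(t_0)$ are bounded in $C^{\theta,\theta/2}(Q)$ independently of $t_0$. Also $a\ge\gamma(v^*)>0$.

The first expression shows that $\psi\in C^{2,1}(Q)$, that $\partial_\nu\psi=0$, and that
\[
\psi_t=-au,\qquad \Delta\psi=\Delta v(t_0)-\big(u-u(t_0)\big)=v(t_0)-u .
\]
Hence $y=(t-t_0)\psi$ satisfies
\[
y_t-a\Delta y=\psi-(t-t_0)\,a\,v(t_0),\qquad \partial_\nu y=0,\qquad y(t_0)=0 .
\]
Lemma \ref{LS} bounds $y$ in $C^{2+\theta,1+\theta/2}(Q)$ independently of $t_0$. It remains to note that $u(t_0+\tau)=v(t_0)-\tau^{-1}\Delta y(t_0+\tau)$.
\end{proof}

\noindent\textbf{Proof of boundedness under (B).}
The function $u$ is bounded on $\Ob\times[0,\tau]$ by continuity, and on $\Ob\times(\tau,\Tm)$ by Lemma \ref{LH}. Theorem \ref{loc} now gives $\Tm=\infty$, so that $\tau=\frac12$. Together with $v\le v^*$, this proves that the solution is global and bounded.\qed

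\subsection{Exponential stabilization toward constant steady states}

\begin{lemma}\label{LL}
There is $\beta>0$ such that $\|v(t)-\ub\|_{H^1}\le Ce^{-\beta t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We use \eqref{weak} with $f=u_t$, then $z=\gamma(v)(v-\Delta v)$, and integrate by parts:
\begin{align*}
\frac12\frac d{dt}\|v-\ub\|_{H^1}^2&=\io u_t(v-\ub)=\io z\Delta v\\
&=-\io\big(\gamma(v)+v\gamma'(v)\big)|\nabla v|^2-\io\gamma(v)|\Delta v|^2\le-\gamma(v^*)\|\Delta v\|_2^2 .
\end{align*}
The last step uses $k\le1$. Since $v-\ub$ has mean zero, Poincar\'e's inequality gives
\[
\|v-\ub\|_{H^1}^2\le C\|\nabla v\|_2^2=-C\io(v-\ub)\Delta v\le C\|v-\ub\|_{H^1}\|\Delta v\|_2 .
\]
Thus $\|\Delta v\|_2\ge c\|v-\ub\|_{H^1}$, and the claim follows by integration in time.
\end{proof}

\noindent\textbf{Proof of convergence under (B).}
Let $t\ge1$, $x\in\Ob$ and $0<\rho\le1$, and put $\zeta(\xi)=\max\{\rho-|\xi-x|,0\}$. As $\Omega$ is smooth, $\io\zeta\ge c\rho^{n+1}$ and $\|\zeta\|_{H^1}\le C\rho^{n/2}$. By Lemma \ref{LH}, $|u(\cdot,t)-u(x,t)|\le C\rho^\theta$ on the support of $\zeta$. Since $\io(u-\ub)\zeta=(v-\ub,\zeta)_{H^1}$ by \eqref{weak}, Lemma \ref{LL} gives
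\[
|u(x,t)-\ub|\le C\rho^\theta+\frac{|(v(t)-\ub,\zeta)_{H^1}|}{\io\zeta}\le C\rho^\theta+C\rho^{-1-n/2}e^{-\beta t}.
\]
Choose $\rho$ so that $\rho^{\theta+1+n/2}=e^{-\beta t}$. Then $\|u(t)-\ub\|_\infty\le Ce^{-\alpha t}$ with $\alpha=\frac{\beta\theta}{\theta+1+n/2}$. Finally, $v-\ub=K(u-\ub)$, so
\[
\|v-\ub\|_{W^{1,\infty}}\le C\|v-\ub\|_{W^{2,n+1}}\le C\|u-\ub\|_\infty .
\]
This proves \eqref{decay}, and with it the first part of Theorem \ref{T2}. Theorem \ref{T1} follows by Lemma \ref{LB}.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T2} for $\gamma(s)=s^{-k}$.}
There is $\omega>0$, depending only on $\Omega$, such that $Kf\ge\omega\io f$ for all continuous $f\ge0$ \cite[Lemma 2.1]{FWY}. Hence $v\ge v_*:=\omega\io u_0$, and the arguments above evaluate $\gamma$ only on $[v_*,\infty)$. There $\gamma$ is smooth and $-s\gamma'(s)=k\gamma(s)$. So Sections 3 and 4 apply with $\gamma(v_*)$ in place of $\gamma(0)$.\qed

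\end{document}
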